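\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Homotopy types of affine varieties]
{Homotopy types of\\ irreducible affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Andreotti and Frankel \cite{AF} derived the Lefschetz hyperplane theorem from a
property of smooth affine varieties: their homology stops at half of their real
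dimension. Smoothness later turned out to be irrelevant. By the theorem of
Karchyauskas \cite{Kar} (see also \cite{Hamm, GM}), every complex affine variety
of dimension $n$ has the homotopy type of a finite CW complex of dimension
$\leq n$.

We prove that the converse holds for irreducible varieties, with no loss in
the dimension.

\begin{thm}\label{main.thm}
Let $K$ be a connected, finite CW complex of dimension $\leq n$. Then there is
an irreducible, complex affine variety $X_K$ of dimension $n$ that is homotopy
equivalent to $K$. One can choose $X_K$ to be defined over $\Q$ and to have
normalization $\A^n$.
\end{thm}

This determines the homotopy types of irreducible affine $n$-folds for every
$n$. They are exactly those of the connected, finite complexes of dimension
$\leq n$, and each of them comes from a subring of $\C[x_1,\dots,x_n]$.

For Stein manifolds, a converse of this kind follows from the work of
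Eliashberg \cite{Eli} and, if $n=2$, of Gompf \cite{Gom}. In the algebraic
setting singularities cannot be avoided. Hodge theory restricts the homotopy
types of smooth varieties \cite{Mor} and the fundamental groups of normal
varieties \cite{ADH}, so $X_K$ cannot be normal in general.

Earlier results on singular varieties realize only part of the homotopy type,
or give up irreducibility. Answering a question of Toledo, Simpson
\cite[Sec.12]{Sim} showed that every finitely presented group is the
fundamental group of an irreducible projective variety, and Kapovich
\cite{Kap} achieved this with surfaces that have only normal crossings and
Whitney umbrellas. Kapovich and Koll\'ar \cite{KK} complexify the faces of a
polyhedral complex and glue them to get reducible, simple normal crossing
varieties with any fundamental group; the dual complex of such a variety can be
arbitrary \cite{Kol-dual}. If reducible varieties are allowed, a converse to
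Karchyauskas's theorem is folklore: one replaces each simplex by its complex
affine span (Lemma \ref{retract.lem}). It is also easy to make this model
irreducible if its dimension may grow (Remark \ref{big.rem}). The difficulty
in Theorem \ref{main.thm} is to have irreducibility and the right dimension at
the same time.

\medskip

To construct $X_K$ we place all the $n$-simplices of $K$ into a single copy of
$\A^n$ and identify their complexified faces as they are identified in $K$.
These faces are hypersurfaces, so they meet in many places where the real
faces do not. Such intersections are called \emph{parasitic} in \cite{KK},
where they are blown up. Here a blow-up would change the homotopy type, and
the result would not be affine. We keep the parasitic intersections and show
that, in general position, they do no harm.

To say what is needed, consider finite morphisms
$$
A\stackrel{f}{\longleftarrow} D\stackrel{g}{\longrightarrow} B
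$$
of affine schemes of finite type over $\C$. Throughout the paper a \emph{point}
is a $\C$-point, and topological statements refer to the Euclidean topology.
The \emph{gluing graph} $\Gamma(f,g)$ is the (usually infinite) bipartite graph
whose vertices are the points of $A\amalg B$ and whose edges are the points of
$D$; the edge $x$ joins $f(x)$ and $g(x)$. Two edges with the same endpoints
count as a cycle, and paths have no repeated vertices.

The first step of the proof is a general position theorem. After moving the
simplices by suitable polynomial automorphisms of $\A^n$, the gluing graph has
no cycles and no long paths (Proposition \ref{genpos.prop}).

The second step is to carry out the gluing. In characteristic $0$ the quotient
by a finite equivalence relation need not exist \cite{Kol-quot}, and when it
does exist, it need not have the expected topology. The following criterion
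takes care of both problems.

\begin{thm}\label{push.thm}
With the above notation, assume that
\begin{enumerate}
\item $f$ and $g$ are unramified outside a finite subset of $D$, and
\item $\Gamma(f,g)$ has no cycles and its paths have bounded length.
\end{enumerate}
Then $P:=\Spec\bigl(\OO(A)\times_{\OO(D)}\OO(B)\bigr)$ is of finite type,
$A\amalg B\to P$ is finite, the points of $P$ are the connected components of
$\Gamma(f,g)$, and $P$ is the homotopy push-out of $f$ and $g$.
\end{thm}

Two consequences of Theorem \ref{main.thm} are derived in
Section \ref{sec.appl}.
\begin{itemize}
\item For $n\geq 3$, a connected, finite complex is homotopy equivalent to an
irreducible affine $n$-fold iff its cohomology with arbitrary local
coefficients vanishes above degree $n$.
\item Every connected, finite complex of dimension $\leq n$ is homotopy
equivalent to the Milnor fiber of a function on an irreducible germ of
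dimension $n+1$.
\end{itemize}

\begin{say}[Open problems]\label{open.say}
Our method gives little control over the singularities of $X_K$, and it leaves
the following questions unanswered.

(\ref{open.say}.1) The restrictions found in \cite{ADH} concern the fundamental
group. Is every simply connected, finite complex homotopy equivalent to a
normal affine variety, of any dimension?

(\ref{open.say}.2) Can $X_K$ be Cohen--Macaulay? Which homotopy types occur for
affine hypersurfaces?

(\ref{open.say}.3) The proof uses the large automorphism group of $\A^n$. Is
there a substitute for Proposition \ref{genpos.prop} that applies to projective
varieties?
\end{say}

\section{Complexification of simplicial complexes}\label{sec.cx}

\begin{defn}
Let $K$ be a finite simplicial complex with vertex set $I$. The \emph{support}
of $x\in\C^I$ is the set $\{i: x_i\neq 0\}$. The \emph{complexification} of $K$
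is the reduced affine scheme
$$
\A(K):=\Bigl\{x\in \C^I : \textstyle\sum_i x_i=1
\text{ and the support of $x$ is a simplex of $K$}\Bigr\}.
$$
It is a union of affine spaces, one for each simplex. Its points with real,
nonnegative coordinates form the geometric realization $|K|$.

A simplicial map $T\to K$ extends linearly to a morphism $\A(T)\to\A(K)$. This
is defined over $\Q$ and restricts to the usual map $|T|\to|K|$.
\end{defn}

\begin{lem}\label{retract.lem}
$|K|$ is a deformation retract of $\A(K)$.
\end{lem}

\begin{proof}
Set $\rho(x)_i:=|x_i|/\sum_j|x_j|$. This is a retraction onto $|K|$. Along the
segment from $x$ to $\rho(x)$ the sum of the coordinates is $1$ and the support
is contained in the support of $x$. So the segment lies in $\A(K)$.
\end{proof}

\begin{say}[Homotopy push-outs]\label{hpo.say}
The \emph{homotopy push-out} of continuous maps $A\leftarrow D\to B$ is their
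double mapping cylinder. A commutative square formed by these and by
$A\to P\leftarrow B$ is a \emph{homotopy push-out square} if the natural map
from the double mapping cylinder to $P$ is a homotopy equivalence; we then also
call $P$ the homotopy push-out. All our spaces have the homotopy type of CW
complexes. We use three standard facts; see \cite[Secs.3.6--3.7]{MV}.

(\ref{hpo.say}.1) A map of diagrams that is a homotopy equivalence on $A$, $D$
and $B$ induces a homotopy equivalence of the homotopy push-outs. In
particular, if $A$ is contractible, then the homotopy push-out is homotopy
equivalent to the mapping cone of $D\to B$.

(\ref{hpo.say}.2) If $D$ is a subcomplex of a CW complex $A$, then the ordinary
push-out $A\cup_DB$ is the homotopy push-out.

(\ref{hpo.say}.3) (Pasting law.) Consider a commutative diagram
$$
\begin{array}{ccccc}
\bullet&\to&\bullet&\to&\bullet\\
\downarrow&&\downarrow&&\downarrow\\
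\bullet&\to&\bullet&\to&\bullet
\end{array}
$$
whose left square is a homotopy push-out square. Then the right square is a
homotopy push-out square iff the outer rectangle is. The same law holds for
ordinary push-outs in any category.
\end{say}

\begin{say}[Unfolding]\label{unfold.say}
Let $n\geq 1$ and let $K$ be a connected, finite simplicial complex whose
maximal simplices $\sigma_1,\dots,\sigma_r$ all have dimension $n$. Order them
such that, for $j>1$, the simplex $\sigma_j$ has a vertex $v_j$ in common with
some $\sigma_{i(j)}$ where $i(j)<j$.

Take disjoint copies $\tau_j$ of the $\sigma_j$. For $j=2,\dots,r$ attach
$\tau_j$ to the previous ones by identifying the copies of $v_j$ in $\tau_j$
and in $\tau_{i(j)}$. We get a contractible simplicial complex $T$ and a
simplicial map $T\to K$ that sends $\tau_j$ isomorphically onto $\sigma_j$.

Let $T'$ and $K'$ denote the $(n-1)$-skeleta. Set
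$$
D:=\A(T'),\qquad D_j:=\A(\partial\tau_j),\qquad B:=\A(K'),
$$
and let $g:D\to B$ be the induced morphism. Then $D=\bigcup_jD_j$ has dimension
$n-1$. Let $\Sigma\subset D$ be the set of vertices of $T$.
\end{say}

\begin{lem}\label{unfold.lem}
With the notation of (\ref{unfold.say}), the following hold.
\begin{enumerate}
\item $D_i\cap D_j\subset\Sigma$ for $i\neq j$. Regular functions on the $D_j$
that agree at the common vertices glue to a regular function on $D$.
\item A morphism from $D$ to an affine variety that is a closed embedding on
each $D_j$ is finite, and it is unramified outside $\Sigma$.
\item $g$ is surjective, it is a closed embedding on each $D_j$, and
$g^{-1}\bigl(g(\Sigma)\bigr)=\Sigma$.
\item For every morphism $f:D\to\A^n$, the homotopy push-out of $f$ and $g$ is
homotopy equivalent to $|K|$.
\end{enumerate}
\end{lem}

\begin{proof}
The affine span of the vertices of $\tau_1,\dots,\tau_{j-1}$ meets
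$\A(\tau_j)$ in a single vertex. Since both are affine linear spaces, their
intersection is reduced. Hence the scheme theoretic intersection of
$D_1\cup\dots\cup D_{j-1}$ and $D_j$ is the same reduced point. This gives (1)
by induction on $j$.

Part (2) holds because $\OO(D)$ is a submodule of $\prod_j\OO(D_j)$, and $D$
coincides with $D_j$ near any point of $D_j\setminus\Sigma$.

Every simplex of $K'$ is a proper face of some $\sigma_j$, so $g$ is
surjective. On $D_j$ the map $g$ just renames the coordinates. Thus it is a
closed embedding there and it preserves the size of supports. This proves (3).

The open $n$-simplices of $T$ and of $K$ correspond to each other bijectively,
so $|K|=|T|\cup_{|T'|}|K'|$. As $|T|$ is contractible, (\ref{hpo.say}.1--2) show
that $|K|$ is homotopy equivalent to the mapping cone of $|T'|\to|K'|$. By
Lemma \ref{retract.lem} the latter is homotopy equivalent to the mapping cone
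of $g$. Since $\A^n$ is contractible, (4) follows.
\end{proof}

\section{Simplices in general position}\label{sec.genpos}

\begin{prop}\label{genpos.prop}
With the notation of (\ref{unfold.say}), there is a morphism $f:D\to\A^n$,
defined over $\Q$, such that
\begin{enumerate}
\item $f$ is a closed embedding on each $D_j$, and
\item $\Gamma(f,g)$ has no cycles and no path with more than $2n$ edges.
\end{enumerate}
\end{prop}

A path in the gluing graph may visit the same simplex many times. We therefore
need a family of automorphisms that moves several points independently. The
next lemma is a variant of the Kleiman transversality theorem for flexible
varieties proved in \cite[Sec.1]{AFKKZ}. As in that paper, we compose many
automorphisms to make the degenerate locus small. The empty set has
infinite codimension.

\begin{lem}\label{family.lem}
Let $n\geq 2$ and $m\geq 1$, and let $S\subset\Q^n$ be a finite set. There is a
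dense Zariski open subset $G$ of an affine space and a morphism
$G\times\A^n\to\A^n$, written $(\phi,x)\mapsto\phi(x)$, both defined over $\Q$,
with the following properties.
\begin{enumerate}
\item Every $\phi\in G$ acts as an automorphism of $\A^n$ that fixes each point
of $S$.
\item If $e\leq m$, the points $p_1,\dots,p_e\in\A^n\setminus S$ are distinct
and $q_1,\dots,q_e\in\A^n$ are arbitrary, then
$\{\phi:\phi(p_a)=q_a \text{ for all } a\}$ has codimension $\geq ne$ in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G_0\cong\GL_n\times\A^{nm}$ be the space of tuples
$(\ell_1,\dots,\ell_n,Q_1,\dots,Q_n)$, where the $\ell_i$ are a basis of the
linear forms on $\C^n$ and the $Q_i$ are polynomials of degree $<m$ in one
variable. Let $w_1,\dots,w_n$ be the dual basis, put $\ell_{n+1}:=\ell_1$ and
define
$$
\psi_i(x):=x+Q_i\bigl(\ell_{i+1}(x)\bigr)
\Bigl(\prod_{s\in S}\ell_{i+1}(x-s)\Bigr) w_i .
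$$
Since $n\geq 2$, we have $\ell_{i+1}(w_i)=0$. So $\psi_i$ is an automorphism,
whose inverse is obtained by changing the sign of $Q_i$. It fixes each point of
$S$. We let our tuple act by $\psi_n\circ\dots\circ\psi_1$.

For $p=(p_1,\dots,p_e)$ as in (2) consider
$$
\ev_p:G_0\to(\A^n)^e,\qquad \phi\mapsto\bigl(\phi(p_1),\dots,\phi(p_e)\bigr).
$$
Let $Z(p)\subset G_0$ be the set where $\ev_p$ is not a submersion. This is a
rank condition, so $\{(\phi,p):\phi\in Z(p)\}$ is Zariski closed.

We check that $Z(p)\neq G_0$. Choose the $\ell_i$ such that each of them is
injective on $S\cup\{p_1,\dots,p_e\}$. At $Q_1=\dots=Q_n=0$, the derivative of
$\ev_p$ with respect to the $Q_i$ is
$$
(\dot Q_1,\dots,\dot Q_n)\mapsto
\Bigl(\sum_i c_{ia}\,\dot Q_i\bigl(\ell_{i+1}(p_a)\bigr)w_i\Bigr)_{a=1,\dots,e},
$$
where $c_{ia}=\prod_{s\in S}\ell_{i+1}(p_a-s)\neq 0$. It is surjective by
Lagrange interpolation.

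Now set $N:=nm$ and $G:=G_0^N$, and let $(\phi_1,\dots,\phi_N)$ act by
$\phi_N\circ\dots\circ\phi_1$. Then (1) holds. To see (2), fix $p$ and put
$p^0:=p$ and $p^t:=\phi_t(p^{t-1})$. Each $p^t$ again consists of distinct
points of $\A^n\setminus S$. Let $W\subset G$ be the closed subset defined by
$$
\phi_t\in Z(p^{t-1})\quad\text{for } t=1,\dots,N.
$$
Once $\phi_1,\dots,\phi_{t-1}$ are given, the $t$-th condition confines
$\phi_t$ to a proper closed subset of the irreducible variety $G_0$. Hence
$\dim W\leq N(\dim G_0-1)$, that is, $W$ has codimension $\geq N\geq ne$.

At a point outside $W$ there is a $t$ such that $\phi_t\notin Z(p^{t-1})$. Vary
only $\phi_t$. Since $\phi_N\circ\dots\circ\phi_{t+1}$ is an automorphism, we
see that the evaluation map $G\to(\A^n)^e$ is a submersion at this point. So
its fibers have codimension $\geq ne$ outside $W$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{genpos.prop}]
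Choose a bijection from $\Sigma$ to a set $S$ of rational points on the curve
$t\mapsto(t,t^2,\dots,t^n)$, and extend it linearly to $f_0:\A(T)\to\A^n$. Any
$n+1$ points of $S$ are affinely independent. Thus $f_0$ maps each $\A(\tau_j)$
isomorphically onto $\A^n$. Moreover, $f_0(D_j)$ is a union of hyperplanes, each
of which contains only those $n$ points of $S$ that span it. Therefore
$D\cap f_0^{-1}(S)=\Sigma$.

Let $\phi=(\phi_1,\dots,\phi_r)$ be automorphisms of $\A^n$ that fix $S$
pointwise. By Lemma \ref{unfold.lem}(1) there is a morphism
$$
f_\phi:D\to\A^n\quad\text{such that}\quad
f_\phi|_{D_j}=\phi_j\circ f_0|_{D_j}.
$$
It is a closed embedding on each $D_j$, it is injective on $\Sigma$, and
$f_\phi^{-1}(S)=\Sigma$. We also know that $g^{-1}(g(\Sigma))=\Sigma$. So a
connected component of $\Gamma(f_\phi,g)$ that contains an edge from $\Sigma$
is a star whose center is a vertex of $K$. Such a component has no cycles and
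its paths have at most $2$ edges.

If $n=1$ then $D=\Sigma$, and we can take $f=f_0|_D$. Assume from now on that
$n\geq 2$. Let $G$ be given by Lemma \ref{family.lem} for $m=2n$, and take
$\phi\in G^r$. It remains to deal with the edges in $D\setminus\Sigma$, which
is the disjoint union of the $D_j\setminus\Sigma$.

For $1\leq k\leq n$ let $Y_k$ be the variety of tuples
$(y_1,z_1,\dots,y_k,z_k)$ of $2k$ distinct points of $D\setminus\Sigma$ such
that
$$
g(z_i)=g(y_{i+1})\quad\text{for } 1\leq i<k.
$$
Let $Y_k^{\rm cyc}\subset Y_k$ be defined by the extra condition
$g(z_k)=g(y_1)$. These varieties do not depend on $\phi$. Since $g$ is finite,
$\dim D\times_BD\leq n-1$, and hence
$$
\dim Y_k\leq(k+1)(n-1)\quad\text{and}\quad
\dim Y_k^{\rm cyc}\leq k(n-1).
\eqno{(\ref{genpos.prop}.3)}
$$
We say that $\phi$ \emph{realizes} a tuple in $Y_k$ if
$f_\phi(y_i)=f_\phi(z_i)$ for $1\leq i\leq k$. This is a closed condition on
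$Y_k\times G^r$.

\medskip
\emph{Claim \ref{genpos.prop}.4.} The set of those $\phi$ that realize a given
tuple in $Y_k$ has codimension $\geq kn$ in $G^r$.
\medskip

To prove this, evaluate $f_\phi$ at the $2k$ points of the tuple. This gives a
morphism $\ev:G^r\to(\A^n)^{2k}$. The points of the tuple that lie in $D_j$ are
moved by $\phi_j$ only, and $f_0$ sends them to at most $2n$ distinct points of
$\A^n\setminus S$. So $\ev$ is a product of $r$ maps to which Lemma
\ref{family.lem}(2) applies, and all of its fibers have codimension $\geq 2kn$.
The set in the Claim is the preimage of a linear subspace of dimension $kn$.
Its codimension is therefore at least $2kn-kn$, as claimed.

By (\ref{genpos.prop}.3) and the Claim, the set of those $\phi$ that realize
some tuple in $Y_k^{\rm cyc}$ is constructible, of dimension at most
$$
k(n-1)+\dim G^r-kn=\dim G^r-k.
$$
Similarly, the set of those $\phi$ that realize some tuple in $Y_n$ has
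dimension at most
$$
(n+1)(n-1)+\dim G^r-n^2=\dim G^r-1.
$$
Rational points are Zariski dense in $G^r$. Thus there is a $\phi\in G^r(\Q)$
that realizes no tuple in $Y_n$ and no tuple in $Y_k^{\rm cyc}$ for $k\leq n$.
Set $f:=f_\phi$.

A cycle in the bipartite graph $\Gamma(f,g)$ has an even number $2k$ of edges.
List them in order, starting at a vertex that belongs to $B$. If $k\leq n$, we
get a tuple in $Y_k^{\rm cyc}$ that is realized by $\phi$. If $k>n$, the first
$2n$ edges form a tuple in $Y_n$ that is realized by $\phi$. Both are
impossible. Finally, a path with more than $2n$ edges contains a path with $2n$
edges that starts at a point of $B$. This again gives a realized tuple in
$Y_n$, so there is no such path.
\end{proof}

\section{Push-outs of finite morphisms}\label{sec.push}

In this section we prove Theorem \ref{push.thm}. The tools are Ferrand's
pinching and conductor squares \cite{Fer}; see \cite{Kol-quot} for related
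inductive constructions of quotients. The conductors need not be reduced, so we
have to allow nilpotents even if the original schemes have none.

\begin{defn}\label{good.defn}
A \emph{gluing datum} $(A,D,B)$ is a pair of finite morphisms $f:D\to A$ and
$g:D\to B$ of affine schemes of finite type over $\C$. Its push-out in the
category of affine schemes is
$$
P:=\Spec\bigl(\OO(A)\times_{\OO(D)}\OO(B)\bigr).
$$
We call the datum \emph{good} if
\begin{enumerate}
\item $P$ is of finite type and $A\amalg B\to P$ is finite,
\item the points of $D,A,B,P$ form a push-out square of sets, and
\item $D,A,B,P$ form a homotopy push-out square.
\end{enumerate}
Condition (2) says that the points of $P$ are the connected components of
$\Gamma(f,g)$. Thus the conclusion of Theorem \ref{push.thm} is that the datum
is good. The definition is symmetric in $A$ and $B$.
\end{defn}

The algebraic part of the next lemma is contained in \cite{Fer}. We include the
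short proof.

\begin{lem}[Pinching]\label{pinch.lem}
If $f$ is a closed embedding, then $(A,D,B)$ is good.
\end{lem}

\begin{proof}
Let $I\subset\OO(A)$ be the ideal of $D$. Then $\OO(P)\to\OO(B)$ is surjective,
with kernel $I\times 0$. As an $\OO(P)$-module, $\OO(A)$ is generated by $1$
and by lifts of finitely many generators of the $\OO(B)$-module $\OO(D)$. So
$\OO(A)\times\OO(B)$ is finite over its subring $\OO(P)$, and the latter is a
finitely generated algebra by the Artin--Tate lemma. This proves (1).

The morphism $A\amalg B\to P$ is finite and surjective, hence it is a
topological quotient map. It is injective on $B$. The functions in $I\times 0$
separate any point of $A\setminus D$ from all other points of $A\amalg B$.
Therefore $P$ is the topological push-out $A\cup_DB$, which gives (2). The pair
$(A,D)$ can be triangulated \cite{Loj}, so (3) follows from (\ref{hpo.say}.2).
\end{proof}

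We have two ways of passing to a smaller datum.

\begin{lem}\label{reduce.lem}
Let $(A,D,B)$ be a gluing datum.
\begin{enumerate}
\item Let $A_0\subset A$ be the scheme theoretic image of $f$. If $(A_0,D,B)$
is good, then so is $(A,D,B)$.
\item Assume that $\OO(A)\to\OO(D)$ is injective. Let $J\subset\OO(A)$ be the
conductor, that is, the annihilator of $\OO(D)/\OO(A)$. It is an ideal of both
rings; let $A_1\subset A$ and $D_1\subset D$ be the subschemes that it defines.
If $(A_1,D_1,B)$ is good, then so is $(A,D,B)$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), let $P_0$ be the push-out of $(A_0,D,B)$ and consider
$$
\begin{array}{ccccc}
D&\to&A_0&\hookrightarrow&A\\
\downarrow&&\downarrow&&\downarrow\\
B&\to&P_0&\to&P.
\end{array}
$$
The right square is a push-out of affine schemes. By assumption $P_0$ is of
finite type and $A_0\to P_0$ is finite, so Lemma \ref{pinch.lem} applies to the
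right square. Thus $P$ is of finite type and all arrows in the diagram are
finite. The pasting law (\ref{hpo.say}.3) gives (\ref{good.defn}.2--3) for the
outer rectangle.

In case (2), we have $\OO(A)=\OO(A)/J\times_{\OO(D)/J}\OO(D)$, since $J$ is an
ideal of both rings. So the left square of
$$
\begin{array}{ccccc}
D_1&\hookrightarrow&D&\to&B\\
\downarrow&&\downarrow&&\downarrow\\
A_1&\hookrightarrow&A&\to&P
\end{array}
$$
is a push-out of affine schemes, and Lemma \ref{pinch.lem} applies to it. It
follows that $P$ is also the push-out of $(A_1,D_1,B)$. By assumption $P$ is of
finite type and $B\to P$ is finite. Hence $\OO(D)$ is a finite $\OO(P)$-module,
and so is its submodule $\OO(A)$. The left square and the outer rectangle
satisfy (\ref{good.defn}.2--3). By the pasting law, so does the right square.
\end{proof}

\begin{lem}\label{finite.lem}
If $D$ has finitely many points and $\Gamma(f,g)$ has no cycles, then $(A,D,B)$
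is good.
\end{lem}

\begin{proof}
Applying Lemma \ref{reduce.lem}(1) on both sides, we may assume that $A$ and
$B$ also have finitely many points. Then all four coordinate rings are finite
dimensional, so (\ref{good.defn}.1) holds. An idempotent of $\OO(P)$ is the same
as a function from the vertices of $\Gamma(f,g)$ to $\{0,1\}$ that takes equal
values at the two ends of each edge. So the points of $P$ are the connected
components of $\Gamma(f,g)$. The double mapping cylinder is the finite graph
$\Gamma(f,g)$ itself, and its components are contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{push.thm}]
Let $\Sigma\subset D$ be a finite set outside of which $f$ and $g$ are
unramified, and assume that every path in $\Gamma(f,g)$ has at most $m$ edges.

Replace $A$ by the scheme theoretic image of $f$, and then replace $(A,D,B)$ by
$(A_1,D_1,B)$ as in Lemma \ref{reduce.lem}(2). We call this \emph{pruning at
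$A$}. By that lemma it is enough to prove that the pruned datum is good. Its
gluing graph is a subgraph of the old one, and its morphisms are still
unramified outside $\Sigma$.

Assume that $x\in D\setminus\Sigma$ is the only edge at the vertex $a:=f(x)$.
Then the scheme theoretic fiber of $f$ over $a$ is a reduced point. By
Nakayama's lemma, $\OO(A)\to\OO(D)$ is surjective after localization at $a$.
Thus $a\notin A_1$, and pruning at $A$ removes the edge $x$. The same applies
to pruning at $B$.

A \emph{round} consists of pruning at $A$ and then at $B$. Let $\Gamma_k$ be
the gluing graph after $k$ rounds. By the previous paragraph, if $k\geq 1$ and
$x\notin\Sigma$ is an edge of $\Gamma_k$, then each endpoint of $x$ lies on
another edge of $\Gamma_{k-1}$.

Let $x\notin\Sigma$ be an edge of $\Gamma_m$ and choose one of its endpoints.
Leaving $x$ through this endpoint, we can move on to an edge of $\Gamma_{m-1}$,
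then through its other endpoint to an edge of $\Gamma_{m-2}$, and so on, as
long as we do not meet an edge in $\Sigma$. There are no cycles, so this walk is
a path. It cannot reach $m+1$ edges, hence it does meet an edge in $\Sigma$.
Doing the same at the other endpoint, we see that $x$ lies on a path whose first
and last edges are in $\Sigma$.

In a graph without cycles, a path is determined by its first and last edges.
Since $\Sigma$ is finite, $\Gamma_m$ has finitely many edges. The datum
obtained after $m$ rounds is therefore good by Lemma \ref{finite.lem}, and so
is the original one.
\end{proof}

None of the assumptions of Theorem \ref{push.thm} can be omitted.

\begin{exmp}\label{bad.exmp}
(\ref{bad.exmp}.1) Let $A=B=\A^1$ and $D=\A^1\amalg\A^1$, and let $f$ and $g$ be
the identity on both components. The gluing graph is a union of cycles. Here
$P=\A^1$, but the homotopy push-out has the homotopy type of a circle.

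(\ref{bad.exmp}.2) Change $g$ to $t\mapsto t+1$ on the second component. Now
there are no cycles, but there are arbitrarily long paths. A periodic
polynomial is constant, so $P$ is a point.

(\ref{bad.exmp}.3) This example is taken from \cite[Sec.2]{Kol-quot}. Let
$A=B=\A^3$ and $D=\A^2$, with
$$
f(u,v)=(u,v^2,v^3)\quad\text{and}\quad g(u,v)=(u+v,v^2,v^3).
$$
Both maps are injective, so the edges of the gluing graph are disjoint, but
they are ramified along the line $v=0$. Assume that
$\alpha\circ f=\beta\circ g$ for polynomials $\alpha,\beta$. Differentiating
with respect to $v$ at $v=0$ shows that $\beta(u,0,0)$ is constant. Thus
$B\to P$ contracts a line.
\end{exmp}

\section{Proof of Theorem \ref{main.thm}}\label{sec.proof}

The case $n=0$ is trivial, so let $n\geq 1$. A finite CW complex is homotopy
equivalent to a finite simplicial complex of the same dimension
\cite[Thm.2C.5]{Hat}, so we may assume that $K$ is simplicial. To each maximal
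simplex $\sigma$ of dimension $<n$ attach an $n$-simplex that has $\sigma$ as a
face and whose other vertices are new. This does not change the homotopy type,
and afterwards all maximal simplices have dimension $n$.

Let $g:D\to B$ be as in (\ref{unfold.say}) and let $f:D\to\A^n$ be given by
Proposition \ref{genpos.prop}. By Lemma \ref{unfold.lem}(2--3), both morphisms
are finite, and they are unramified outside the finite set $\Sigma$. Their
gluing graph has no cycles and no path with more than $2n$ edges. Thus Theorem
\ref{push.thm} applies. The push-out $X_K$ is an affine scheme of finite type,
$\A^n\to X_K$ is finite, and $X_K$ is the homotopy push-out of $f$ and $g$. By
Lemma \ref{unfold.lem}(4), it is homotopy equivalent to $K$.

Since $g$ is surjective and $B$ is reduced, $g^*:\OO(B)\to\OO(D)$ is injective.
Hence
$$
\OO(X_K)=\bigl\{h\in\C[x_1,\dots,x_n] : f^*h\in g^*\OO(B)\bigr\}.
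$$
This is a subring of the polynomial ring, so $X_K$ is reduced and irreducible.
It contains the ideal of the hypersurface $f(D)$, which is a nonzero ideal of
$\C[x_1,\dots,x_n]$. The two rings therefore have the same fraction field. Thus
$\A^n\to X_K$ is finite and birational. It is the normalization of $X_K$, and
$\dim X_K=n$.

Finally, $f$ and $g$ are defined over $\Q$, and $\OO(X_K)$ is the kernel of
$$
f^*-g^*:\OO(\A^n)\oplus\OO(B)\to\OO(D).
$$
The corresponding kernel over $\Q$ is a $\Q$-algebra $R$ with
$R\otimes_{\Q}\C=\OO(X_K)$. It is finitely generated since $R\otimes_{\Q}\C$
is. So $X_K$ is defined over $\Q$. \qed

\begin{rem}\label{big.rem}
If the dimension is of no concern, a single pinching is enough. Let $M$ be the
number of vertices of $T$. The inclusion $\A(T)\subset\A^M$ is a homotopy
equivalence, and $\A(T)\to\A(K)$ is finite and surjective. By Lemma
\ref{pinch.lem}, their push-out is an irreducible variety of dimension $M$ that
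is homotopy equivalent to $K$.
\end{rem}

\section{Local systems and Milnor fibers}\label{sec.appl}

In dimensions $\geq 3$ the description of the homotopy types can be stated in
terms of cohomology.

\begin{cor}\label{wall.cor}
Let $n\geq 3$ and let $K$ be a connected, finite CW complex of any dimension.
The following are equivalent.
\begin{enumerate}
\item $K$ is homotopy equivalent to an irreducible affine variety of
dimension $n$.
\item $H^i(K,L)=0$ for every $i>n$ and every local system $L$ of abelian groups.
\end{enumerate}
\end{cor}

\begin{proof}
Karchyauskas's theorem shows that (1) implies (2). Conversely, let $\tilde K$ be
the universal cover and $\pi:=\pi_1(K)$. If $L$ is an injective
$\Z[\pi]$-module, then
$H^i(K,L)=\operatorname{Hom}_{\pi}\bigl(H_i(\tilde K,\Z),L\bigr)$. So (2) implies
that $H_i(\tilde K,\Z)=0$ for $i>n$. By a theorem of Wall \cite[Thm.F]{Wall}, if
$n\geq 3$, a finite complex with this property and with $H^{n+1}(K,L)=0$ for
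all $L$ is homotopy equivalent to a finite complex of dimension $\leq n$. Now
apply Theorem \ref{main.thm}.
\end{proof}

By Theorem \ref{main.thm}, the same equivalence for $n=2$ amounts to a positive
answer to Wall's $D(2)$ problem. A counterexample to that problem is announced
in \cite{D2}.

\medskip

Let $(0\in Y)\subset\C^{N+1}$ be a germ and $t$ a nonconstant holomorphic
function on it with $t(0)=0$. The \emph{Milnor fiber} of $t$ is the
intersection of $Y\cap\{t=\delta\}$ with the closed ball of radius $\epsilon$
around $0$, where $0<\delta\ll\epsilon\ll 1$.

\begin{cor}\label{milnor.cor}
Every connected, finite CW complex $K$ of dimension $\leq n$ is homotopy
equivalent to the Milnor fiber of a function on an irreducible germ of
dimension $n+1$.
\end{cor}

\begin{proof}
Choose a closed embedding $X_K\subset\C^N$. Let $Y\subset\C\times\C^N$ be the
closure of $\{(t,tx):t\in\C,\ x\in X_K\}$. This is the cone over the projective
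closure of $X_K$. It has dimension $n+1$, and its germ at $0$ is irreducible
because its graded coordinate ring is a domain. We have
$Y\cap\{t=\delta\}=\{\delta\}\times\delta X_K$. So the Milnor fiber of $t$ is
homeomorphic to the intersection of $X_K$ with the ball of radius
$\sqrt{\epsilon^2-\delta^2}/\delta$. For $\delta\ll\epsilon$ this is a
deformation retract of $X_K$, since an affine variety is topologically a cone
at infinity.
\end{proof}

\end{document}
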